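\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Mutation-equivalence of two poset polytopes by projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani \cite{Hig} proved that Stanley's transfer map is a composition of combinatorial mutations,
and that the order polytope and the chain polytope of a finite poset are mutation-equivalent.
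The substance of this theorem is that every intermediate image of the order polytope is a convex polytope.
We give a short self-contained proof: all of these images are linear projections of one lattice polytope,
namely the order polytope of the poset with each element doubled.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Combinatorial mutation} is an operation on polytopes which Akhtar, Coates, Galkin and Kasprzyk \cite{ACGK}
defined in their work on mirror symmetry for Fano manifolds.
On the dual side it is a piecewise-linear shear $\varphi_{w,F}$.
Such a shear preserves the lattice but may destroy convexity.
To prove that two polytopes are mutation-equivalent, one must therefore find a sequence of shears
and check that each of them produces a polytope.

\begin{nota}
Throughout, $(\Pi,\preceq)$ is a nonempty finite poset.
We take $M=N=\ZZ^\Pi$ and $M_\RR=N_\RR=\RR^\Pi$, with the standard pairing $\langle\cdot,\cdot\rangle$
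and the unit vectors $\eb_p$ for $p\in\Pi$.
\end{nota}

Stanley \cite{S86} gave a piecewise-linear bijection $\phi$, the transfer map,
from the order polytope $\calO(\Pi)$ to the chain polytope $\calC(\Pi)$.
Higashitani \cite[Section~4]{Hig} factored $\phi$ into mutations, each changing one coordinate,
and showed that the two polytopes are mutation-equivalent.
Fujita and Higashitani \cite{FH} later treated certain marked posets in the same way.

The factorization is a short computation.
For the intermediate images, the proof in \cite{Hig} relies on two results of Fang, Fourier, Litza and Pegel.
The first \cite[Theorem~2.1]{FFLP} identifies each image with a chain-order polytope.
It is proved by inverting the partial transfer map recursively and checking, in both directions,
a system of inequalities indexed by saturated chains.
The second \cite[Proposition~2.4]{FFLP} obtains integrality from a subdivision into products of simplices.
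Recent related arguments also keep track of inequalities.
Fourier \cite[Lemma~2.1]{Fou} reproves the first result when the transferred coordinates form a poset ideal,
and Konoike, Miyashita and Tani \cite[Proposition~3.2]{KMT} follow successive coordinate compressions
of alcoved polytopes by Fourier--Motzkin elimination.

The purpose of this note is to prove Higashitani's theorem (Theorem~\ref{main})
without finding any inequalities for the intermediate images.
Regard the elements of $\Pi$ as jobs to be done during the time interval $[0,1]$,
where a job may start only when all jobs below it have finished.
The possible schedules form a lattice polytope.
Recording the durations of some jobs and the finishing times of the others is a \emph{linear} map on this polytope,
and we show that every intermediate image arises in this way (Lemma~\ref{lem:key}).
Convexity and integrality then follow together.

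Section~\ref{sec:M} contains the definitions concerning mutations.
Section~\ref{sec:poset} introduces the polytope of schedules and proves the theorem.
Apart from basic facts on convex polytopes, no outside result is used.

We close by crediting the ingredients.
The mutations and their order, that is, steps (i) and (ii) in the proof of Theorem~\ref{main}, are those of \cite{Hig},
and the partial transfer maps come from \cite{FFLP}.
The description of the chain polytope as a projection (Lemma~\ref{lem:chain}) is classical.
It is the principle of the critical path method \cite{KW} and, up to a change of coordinates,
Yannakakis's extended formulation of the stable set polytope of a comparability graph \cite{Yan}.
Its proof uses the same maximal chain sums as Stanley's inverse of $\phi$.
Moving a job to its earliest starting time is likewise a standard device in scheduling.
What appears to be new is that the same polytope projects onto the image of every partial transfer map,
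and the use of this fact to prove mutation-equivalence.

\section{Combinatorial mutation in $M_\RR$}\label{sec:M}

As in \cite{Hig}, $\calQ_M$ denotes the class of rational polytopes in $M_\RR$
which have nonempty interior and contain the origin, possibly on the boundary.

\begin{defi}[{\cite[Section~3]{ACGK}, \cite[Sections~2 and~3]{Hig}}]\label{def:mutation}
For a primitive vector $w\in M$ and a lattice polytope $F\subseteq w^\perp\subseteq N_\RR$, put
\[ \varphi_{w,F}(u)=u-\Bigl(\min_{v\in F}\langle u,v\rangle\Bigr)w \qquad (u\in M_\RR). \]
Polytopes $Q,Q'\in\calQ_M$ are \textit{combinatorially mutation-equivalent in $M_\RR$}
if they are joined by a sequence $Q=Q_0,Q_1,\ldots,Q_k=Q'$ in $\calQ_M$
in which each $Q_i$ is the image of $Q_{i-1}$ under some $\varphi_{w,F}$.
\end{defi}

Adding a multiple of $w$ to $u$ does not change the minimum above.
Hence $\varphi_{w,F}$ is a homeomorphism of $M_\RR$ with inverse $\varphi_{-w,F}$, and it fixes the origin.

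\section{Schedules and the two poset polytopes}\label{sec:poset}

The \textit{order polytope} and the \textit{chain polytope} of \cite{S86} are
\begin{align*}
\calO(\Pi)&=\{x\in[0,1]^\Pi \mid x_r\leq x_p \text{ whenever } r\prec p\},\\
\calC(\Pi)&=\Bigl\{y\in\RR_{\geq0}^\Pi \Bigm| \sum_{p\in K}y_p\leq1 \text{ for every chain } K\subseteq\Pi\Bigr\}.
\end{align*}
An order polytope contains the origin, and any strictly order-preserving map $\Pi\to(0,1)$ is an interior point.
It is also a lattice polytope. Indeed, if a point has a coordinate $c\in(0,1)$,
then replacing all coordinates equal to $c$ by $c+\delta$ keeps it in the polytope for small $|\delta|$,
so it is not a vertex.

For $x\in\RR^\Pi$, let $m_p(x)=\max\{x_r\mid p\text{ covers }r\}$, with $m_p(x)=0$ if $p$ is minimal.
For $C\subseteq\Pi$, the \textit{partial transfer map} is
\[ \phi_C:\RR^\Pi\to\RR^\Pi,\qquad \phi_C(x)=x-\sum_{p\in C}m_p(x)\,\eb_p. \]
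Thus $\phi_\emptyset$ is the identity, and $\phi:=\phi_\Pi$ is Stanley's \textit{transfer map}.
Since points of $\calO(\Pi)$ are nonnegative and order-preserving, we have
\begin{equation}\label{eq:earliest}
m_p(t)=\max\bigl(\{0\}\cup\{t_r\mid r\prec p\}\bigr)\leq t_p \qquad\text{for } t\in\calO(\Pi).
\end{equation}

\begin{defi}\label{def:schedule}
A \textit{schedule} is a point of
\[ \calS(\Pi)=\{(s,t)\in\RR^\Pi\times\RR^\Pi \mid
0\leq s_p\leq t_p\leq1 \text{ for all } p,\ \ t_r\leq s_p \text{ whenever } r\prec p\}. \]
We think of the job $p$ as occupying the interval $[s_p,t_p]$. For $C\subseteq\Pi$, define the linear map
\[ \pi_C:\RR^\Pi\times\RR^\Pi\to\RR^\Pi,\qquad \pi_C(s,t)=t-\sum_{p\in C}s_p\,\eb_p. \]
\end{defi}

Observe that $\calS(\Pi)$ is the order polytope of the poset obtained from $\Pi$
by replacing each element with a two-element chain. In particular, it is a lattice polytope.
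The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $C\subseteq\Pi$, we have $\phi_C(\calO(\Pi))=\pi_C(\calS(\Pi))$.
\end{lemma}
\begin{proof}
Given $t\in\calO(\Pi)$, put $s_p=m_p(t)$ for all $p$.
Then $(s,t)$ is a schedule by \eqref{eq:earliest}, and $\pi_C(s,t)=\phi_C(t)$.

Conversely, let $y\in\pi_C(\calS(\Pi))$.
In the compact set of schedules with image $y$, choose $(s,t)$ minimizing $\sum_{p\in\Pi}t_p$.
Note that $t\in\calO(\Pi)$.
Take $p\in C$ and slide the interval $[s_p,t_p]$ to the left by $\varepsilon=s_p-m_p(t)\geq0$.
The result is a schedule: the lower bounds on $s_p$ still hold by \eqref{eq:earliest},
the length $t_p-s_p$ is unchanged, and $t_p$ has not increased.
Its image is still $y$, because $p\in C$. By minimality, $\varepsilon=0$.
Hence $s_p=m_p(t)$ for all $p\in C$, which means that $y=\phi_C(t)$.
\end{proof}

\begin{ex}\label{ex:slide}
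Let $\Pi=\{p_1,\ldots,p_5\}$, where $p_3$ covers $p_1$ and $p_2$ and is covered by $p_4$ and $p_5$.
Let $C=\{p_3,p_4,p_5\}$. In units of $\frac1{10}$, the intervals
\[ [0,2],\quad [1,3],\quad [4,6],\quad [7,8],\quad [6,9] \]
form a schedule with image $y=\frac1{10}(2,3,2,1,3)$.
Sliding the last three to the left gives $[3,5]$, $[5,6]$ and $[5,8]$.
The finishing times are now $t=\frac1{10}(2,3,5,6,8)\in\calO(\Pi)$, and $\phi_C(t)=y$.
\end{ex}

For $C=\Pi$, the projection is the chain polytope.

\begin{lemma}[{cf.\ \cite{KW}, \cite[Theorem~3.2]{S86}, \cite{Yan}}]\label{lem:chain}
We have $\pi_\Pi(\calS(\Pi))=\calC(\Pi)$.
\end{lemma}
\begin{proof}
In a schedule, the jobs of a chain occupy non-overlapping subintervals of $[0,1]$,
so their lengths $t_p-s_p\geq0$ add up to at most $1$.

Conversely, let $y\in\calC(\Pi)$.
Let $s_p\geq0$ be the largest sum of $y$ along a possibly empty chain strictly below $p$, and put $t=s+y$.
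Then $t_r$ is the sum of $y$ along a chain with largest element $r$.
Hence $t_r\leq1$, and $t_r\leq s_p$ whenever $r\prec p$. Thus $(s,t)$ is a schedule with image $y$.
\end{proof}

We can now prove the theorem.

\begin{thm}[{Higashitani \cite[Section~4]{Hig}}]\label{main}
The transfer map $\phi:\RR^\Pi\to\RR^\Pi$ is a composition of maps $\varphi_{w,F}$,
one for each non-minimal element of $\Pi$.
The successive images of $\calO(\Pi)$ are lattice polytopes in $\calQ_M$, and the last one is $\calC(\Pi)$.
Consequently, $\calO(\Pi)$ is combinatorially mutation-equivalent to $\calC(\Pi)$ in $M_\RR$.
\end{thm}
\begin{proof}
For a non-minimal $q\in\Pi$, let $F_q=\conv\{-\eb_r\mid q\text{ covers }r\}$ and $\varphi_q=\varphi_{-\eb_q,F_q}$.
Here $-\eb_q$ is primitive and $F_q$ is a lattice polytope in $\eb_q^\perp$.
List the non-minimal elements as $q_1,\ldots,q_k$, each appearing before those below it,
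and put $C_i=\{q_1,\ldots,q_i\}$ for $0\leq i\leq k$. The theorem follows from three claims:
\begin{itemize}
\item[(i)] $\varphi_q(x)=x-m_q(x)\,\eb_q$ for all $x\in\RR^\Pi$;
\item[(ii)] $\varphi_{q_i}\circ\phi_{C_{i-1}}=\phi_{C_i}$ for $1\leq i\leq k$, and $\phi_{C_k}=\phi$;
\item[(iii)] each $Q_i:=\phi_{C_i}(\calO(\Pi))$ is a lattice polytope in $\calQ_M$, and $Q_k=\calC(\Pi)$.
\end{itemize}

Claim (i) holds because $\min_{v\in F_q}\langle x,v\rangle=-m_q(x)$.

For (ii), no element covered by $q_i$ lies in $C_{i-1}$, so $m_{q_i}(\phi_{C_{i-1}}(x))=m_{q_i}(x)$.
Together with (i), this gives the first equality. The second holds because $m_p=0$ for minimal $p$.

For (iii), Lemma~\ref{lem:key} gives $Q_i=\pi_{C_i}(\calS(\Pi))$.
This is the image of a lattice polytope under an integral linear map, hence a lattice polytope.
By (ii), $\phi_{C_i}$ is a homeomorphism fixing the origin,
so $Q_i$ has nonempty interior and contains the origin, as $\calO(\Pi)$ does.
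Finally, $Q_k=\phi_\Pi(\calO(\Pi))=\pi_\Pi(\calS(\Pi))=\calC(\Pi)$ by Lemmas~\ref{lem:key} and~\ref{lem:chain}.
\end{proof}

Since the maps are those of \cite{Hig}, the $Q_i$ are the chain-order polytopes which occur there.
Their defining inequalities, found in \cite{FFLP}, are neither used nor derived here.
Stanley's theorem that $\phi$ maps $\calO(\Pi)$ bijectively onto $\calC(\Pi)$ is recovered along the way.

\begin{ex}
For the poset of Example~\ref{ex:slide}, take $(q_1,q_2,q_3)=(p_5,p_4,p_3)$.
The three mutations replace $x_5$ by $x_5-x_3$, then $x_4$ by $x_4-x_3$, and then $x_3$ by $x_3-\max\{x_1,x_2\}$.
The last of them is not linear. Nevertheless, the polytopes before and after it are both linear images of $\calS(\Pi)$:
\begin{align*}
Q_2&=\{(t_1,\,t_2,\,t_3,\,t_4-s_4,\,t_5-s_5)\mid(s,t)\in\calS(\Pi)\},\\
Q_3&=\{(t_1,\,t_2,\,t_3-s_3,\,t_4-s_4,\,t_5-s_5)\mid(s,t)\in\calS(\Pi)\}=\calC(\Pi).
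\end{align*}
\end{ex}

\end{document}
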